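# Optimal Channel State Feedback Rates for the Multiuser MIMO-OFDM Downlink

Claude

*Autonomous unpublished manuscript*

### Abstract

Shirani-Mehr and Caire showed that $ML\log \mathsf{SNR}$ feedback bits per user suffice for full multiplexing gain in a MIMO-OFDM downlink with $M$ antennas and $L$ channel taps. We determine the exact requirement for every space-frequency covariance that is nonsingular on each subcarrier. With $M$ users, a bounded gap from the perfect-knowledge sum capacity is achievable if and only if each user sends at least $d\log\mathsf{SNR}-O(1)$ bits, where $d$ is an explicit minimum over partitions of the subcarriers. For $L$ taps and $N$ subcarriers, $d=\min\{N(M-1),ML-1\}$. The converse covers all quantizers and all downlink codes. For $L$ taps it also gives, within a factor of 3, the multiplexing gain lost at every lower feedback rate. We then show that describing the whole channel with uniform precision is far from optimal at low rates. For fixed $M$, $N\ge4L$ and $\beta\log\mathsf{SNR}$ bits, a coarse description of the first few taps raises the multiplexing gain above 1 by an amount of order $\min\{\beta,\sqrt{\beta/L},1\}$, instead of $\min\{\beta/L,1\}$. This order is optimal among Gaussian superposition schemes.

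## I. INTRODUCTION

A base station (BS) with $M\ge2$ antennas serves $K\ge M$ single-antenna user terminals (UTs) over $N$ OFDM subcarriers at SNR $P$. With perfect channel state information at the transmitter (CSIT), the sum capacity is $M\log P+O(1)$. We ask how much feedback is needed to retain this behavior, and what can be done with less.

For flat fading, Jindal [2] showed that $(M-1)\log P$ bits per UT suffice with zero-forcing beamforming (ZFBF). For $L$ taps, Shirani-Mehr and Caire [1, Theorem 3 and Corollary 5.1] showed that time-domain quantization with $B$ bits has a high-SNR rate gap of at most
$$\log\Big(1+\sigma_H^2\,\tfrac{M-1}{M}\,P\,2^{-B/(ML)}\Big),\tag{1}$$
where $\sigma_H^2$ is the channel variance. Quantizing only the direction of the tap vector saves one complex dimension, as was exploited for interference channels in [3], [4]. For a general covariance of rank $r$, Khalilsarai *et al.* [5] found the optimal mean-square error exponent under $\beta\log P$ feedback bits. Combined with rate splitting, it gives the multiplexing gain
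$$1+(M-1)\min\{\beta/r,1\}.\tag{2}$$

An optimal mean-square error does not imply an optimal downlink rate. The converses in [6], [7], [8] allow general codes, but they prescribe the form of the CSIT error, and so do not cover an arbitrary quantizer.

In this paper both the feedback and the downlink code are free. Sections III and IV give the exact feedback threshold to within $O(1)$ bits, and the loss below it to within a factor of 3. Section V shows that (2) can be beaten even for two users and even after $r$ is replaced by the true threshold. The ratio between the two gains over single-user transmission is unbounded as $L$ grows. The matching square-root converse is proved for Gaussian superposition schemes only.

## II. SYSTEM MODEL

In each block, UT $k$ receives
$$y_k[n]=\mathbf H_k^{\mathsf T}[n]\mathbf x[n]+z_k[n],\qquad n=0,\dots,N-1,$$
with independent $\mathcal{CN}(0,1)$ noise. The average of $\mathbb E|\mathbf x[n]|^2$ over subcarriers and blocks is at most $P$, where $P\ge2$. The channel is $\mathbf H_k[n]=\mathbf A_n\boldsymbol\xi_k$, where the vectors $\boldsymbol\xi_k\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ are independent over users and blocks, and each $\mathbf A_n$ is a fixed matrix of rank $M$. For a set $\mathcal S$ of subcarriers, $\rho(\mathcal S)$ is the rank of the covariance of $(\mathbf H_k[n])_{n\in\mathcal S}$.

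In the *independent-tap model*,
$$\mathbf H_k[n]=\sum_{l\in\mathcal L}\mathbf h_k[l]e^{-\mathrm j2\pi ln/N},\qquad\mathcal L\subseteq\{0,\dots,N-1\},$$
with independent $\mathbf h_k[l]\sim\mathcal{CN}(\mathbf0,\sigma_l^2\mathbf I)$ and $\sigma_l>0$. The *$L$-tap model* of [1] is the case $\mathcal L=\{0,\dots,L-1\}$. The general model also includes the physical multipath channel of [1, Section VI].

Let $\Theta_t$ collect the channels of block $t$ and its independent auxiliary randomness, such as quantizer codebooks and feedback noise. The past $\Omega_t$ consists of $\Theta_1,\dots,\Theta_{t-1}$ and all signals received by the UTs before block $t$. At the start of block $t$, each UT forms its feedback from its own current channel and the past. What the BS learns, shared randomness included, is a function $F_t$ of $(\Theta_t,\Omega_t)$.

UT $k$ sends prefix-free words of average length at most $B_k$ bits per block. Over $T$ blocks this implies
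$$\frac1T\sum_{t=1}^T I(\boldsymbol\xi_{k,t};F_t\mid\Omega_t)\le B_k.\tag{3}$$
If instead it uses an AWGN link of SNR $P$ for $n_{\rm fb}$ symbols per block, (3) holds with $B_k=n_{\rm fb}\log(1+P)$.

The input $X_t$ of block $t$ is any function of the independent messages $W_1,\dots,W_K$ and of $F_1,\dots,F_t$. Each UT decodes from its own outputs and $\Theta_1,\dots,\Theta_T$. Rates $R_k$ are per subcarrier use, with vanishing error probability, and $R_\Sigma=\sum_kR_k$. For $K=M$, let $\mu(\beta)$ be the supremum of $\liminf_{P\to\infty}R_\Sigma/\log P$ subject to $B_k\le(\beta+o(1))\log P$ for all $k$.

Logarithms are to base 2. Entropy and differential entropy are written $\mathcal H$ and $\mathsf h$. Unspecified constants may depend on the channel statistics and dimensions, but not on $P$, $T$ or the code.

## III. GROUPED DIRECTION QUANTIZATION

ZFBF needs only the direction of each $\mathbf H_k[n]$. The channel on a group $\mathcal S$ of subcarriers is specified, up to a common scalar, by $\rho(\mathcal S)-1$ complex numbers. We therefore define
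$$d(\mathcal S)=\min\sum_i\big(\rho(\mathcal S_i)-1\big),\qquad d=d(\{0,\dots,N-1\}),\tag{4}$$
where the minimum is over partitions of $\mathcal S$ into nonempty sets. Omitting the user index, write the direction on subcarrier $n$ as $\mathbf Z[n]=(H_2[n],\dots,H_M[n])/H_1[n]$.

*Lemma 1:* Among the entries of $(\mathbf Z[n])_{n\in\mathcal S}$ there are $d(\mathcal S)$ whose joint differential entropy is finite. In the independent-tap model,
$$d=\min_{N'\mid N}\ \frac N{N'}\big(M\,|\mathcal L\bmod N'|-1\big),\tag{5}$$
where $|\mathcal L\bmod N'|$ counts distinct residues. In the $L$-tap model,
$$d(\mathcal S)=\min\{|\mathcal S|(M-1),\,ML-1\}.\tag{6}$$

*Proof:* See Appendix I. ∎

The rank formula behind Lemma 1 is Lovász's theorem on Dilworth truncation [9]; see also [10]. The appendix includes a short proof of it.

Fix an optimal partition in (4). On each group $\mathcal S$, write $\mathbf H_k[n]=\mathbf A_n'\boldsymbol\zeta$, where $\boldsymbol\zeta\sim\mathcal{CN}(\mathbf0,\mathbf I_{\rho(\mathcal S)})$ holds the whitened Karhunen-Loève coefficients. The UT quantizes the direction of $\boldsymbol\zeta$ by random vector quantization (RVQ) with $(\rho(\mathcal S)-1)B/d$ bits. The BS applies ZFBF to $M$ users.

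*Theorem 1:* Let $B$ be a multiple of $d$, and let all eigenvalues of the matrices $\mathbf A_n\mathbf A_n^{\mathsf H}$ lie in $[\sigma_{\min}^2,\sigma_{\max}^2]$. Each served UT achieves
$$R_k\ge\mathbb E\log\Big(1+\frac{\sigma_{\min}^2P}{M}|g|^2\Big)-\log\big(1+\sigma_{\max}^2P\,2^{-B/d}\big),\qquad g\sim\mathcal{CN}(0,1).\tag{7}$$
The rate $\log P-O(1)$ is also achieved by scalar quantization with $d\log P+O(1)$ bits, and by analog feedback with $n_{\rm fb}=d$.

*Proof:* See Appendix II. ∎

In the $L$-tap model the first term of (7) is the perfect-CSIT rate of ZFBF, so the exponent $B/(ML)$ in (1) improves to $B/d$.

## IV. CONVERSE FOR ARBITRARY SCHEMES

Our main result is that no scheme can do with fewer than $d$ feedback dimensions.

*Theorem 2:* Let $(R_1,\dots,R_K)$ be achievable under (3), even with the whole past $\Omega_t$ given to the BS for free. Put
$$\Gamma_k=\big[(M+m)\log P-mR_k-R_\Sigma\big]_+.$$
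There is a constant $C$ such that, for every $k$,
$$B_k\ge d\log P-J\,\Gamma_k-C\log(2+\Gamma_k)\tag{8}$$
in each of the following cases:

- (a) the general model, with $m=M-1$ and $J=N$;
- (b) the independent-tap model, with $m=1$ and $J=d$;
- (c) the $L$-tap model, with $m=M-1$ and $J=\lceil d/(M-1)\rceil$.

*Proof:* See Appendix III. ∎

The proof adds virtual receivers that the BS cannot distinguish from a real one, a device from compound-channel converses [11], and uses genie-aided bounds as in [6], [12]. Here the virtual channels are drawn from the posterior law induced by the feedback. The volume they span bounds the entropy of that law, whatever its shape.

*Corollary 4.1:* Let $K=M$, in the general model.

- A sum rate $M\log P-O(1)$ is achievable if and only if $B_k\ge d\log P-O(1)$ for all $k$. On the AWGN feedback link the condition is $n_{\rm fb}\ge d$.
- $\mu(\beta)=M$ if and only if $\beta\ge d$.

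For any $K\ge M$ in the independent-tap model, the least total feedback for multiplexing gain $M$ is $(Md+o(1))\log P$ bits, whatever the user scheduling.

*Proof:* Sufficiency is Theorem 1. Every rate satisfies $R_k\le\log P+O(1)$. For $K=M$, a bounded gap therefore forces $\Gamma_k=O(1)$ in case (a), and full multiplexing gain forces $\Gamma_k=o(\log P)$. For general $K$, case (b) gives $B_k\ge dR_k-o(\log P)$, which we sum over $k$. ∎

*Corollary 4.2:* In the $L$-tap model with $K=M$, for all $M,N,L$ and $0\le\beta\le d$,
$$\frac{M-1}{3}\Big(1-\frac\beta d\Big)\le\frac{M}{2M-1}\cdot\frac{d-\beta}{\lceil d/(M-1)\rceil}\le M-\mu(\beta)\le(M-1)\Big(1-\frac\beta d\Big).\tag{9}$$
If $M=2$ and the BS knows the past for free, the optimal multiplexing gain is exactly $\frac43+\frac{2\beta}{3d}$.

*Proof:* In case (c), $\sum_k\Gamma_k\le(2M-1)(M\log P-R_\Sigma)+O(1)$. Summing (8) gives the middle inequality. By (6), $x=d/(M-1)$ is an integer or exceeds 2. Hence $\lceil x\rceil\le3x/2$, which gives the first inequality. The last follows by time sharing between Theorem 1 and single-user transmission.

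For $M=2$ with a free past, we time share instead with the scheme of Maddah-Ali and Tse [12], which has gain $4/3$ on each subcarrier. This meets the middle bound. ∎

## V. EXPLOITING THE TAP STRUCTURE AT LOW FEEDBACK RATES

In this section we take the $L$-tap model with $L\ge2$ and $K=M$. In view of (2) and (9), one might expect that $\mu(\beta)=1+\beta/d$ for two users. This is false.

### A. Staircase Feedback

The first samples of a received burst depend only on the first taps. Let $a_1(z)$ and $a_2(z)$ be the tap polynomials from two BS antennas to a UT. The UT reports the first $q$ Taylor coefficients of $a_2/a_1$, using $\frac qm\log P,\ \frac{q-1}m\log P,\dots,\frac1m\log P$ bits. When $m>q$, none of these reports is accurate enough to cancel interference down to the noise level. However, the errors multiply along a triangular convolution matrix, and $q$ dimensions become free of interference.

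*Theorem 3:* Let $q,m\ge1$ be integers with $w=2L+q+m-3\le N$. Then
$$\mu\Big(\frac{q(q+1)}{2mM}\Big)\ge1+\frac q{2N}\Big\lfloor\frac Nw\Big\rfloor.\tag{10}$$

*Proof:* See Appendix IV. ∎

*Corollary 5.1:* If $M=2$ and $N\ge2L$, then $\mu(\beta)>1+\beta/d$ for all $0<\beta<d$.

*Proof:* Here $d=2L-1$. Take $q=1$ and $m=N-d+1$. The segment from $(0,1)$ to the point (10) has slope $m/N$. This exceeds $1/d$, because $md-N=(d-1)(N-d)>0$. Time sharing with $(0,1)$ and $(d,2)$ gives the claim. ∎

### B. A Square-Root Law

A *Gaussian superposition scheme* works on groups of $T$ blocks, for any $T$. The feedback $F$ of a group is computed from the channels and auxiliary randomness, and carries at most $TB_k$ bits of information about the channels of UT $k$. The BS sends $\mathbf x=\sum_i\mathbf V_i(F)\mathbf s_i\in\mathbb C^{MNT}$, where the $\mathbf s_i\sim\mathcal{CN}(\mathbf0,\mathbf I)$ are symbols of independent codebooks and the precoders $\mathbf V_i$ are arbitrary.

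UT $k$ decodes a set $\mathcal D_k$ of streams and treats the others as noise. Thus the total rate of each $\mathcal A\subseteq\mathcal D_k$ is at most
$$\tfrac1{TN}\,I(\mathbf s_{\mathcal A};\mathbf y_k\mid\mathbf s_{\mathcal D_k\setminus\mathcal A},F,\text{channels}).\tag{11}$$
Every stream is decoded by some UT. This class contains linear precoding across subcarriers and blocks, rate splitting, and the schemes of [1] and of Theorems 1 and 3. Let $\mu_{\rm G}(\beta)\le\mu(\beta)$ be its optimal multiplexing gain.

*Theorem 4:* For $N\ge4L$ and every $\beta\ge0$,
$$\frac1{32}\min\Big\{M\beta,\sqrt{\frac{M\beta}L},M-1\Big\}\le\mu_{\rm G}(\beta)-1\le(M-1)\min\Big\{\beta,3\sqrt{\frac\beta L},1\Big\}.\tag{12}$$
The upper bound holds for all $N\ge L$.

*Proof:* See Appendices IV and V. ∎

The two sides differ by a factor of at most $96\sqrt M$, uniformly in $L$, $N$ and $\beta$. For $M=2$ and $N\ge 2L$, the upper bound and the proof of Corollary 5.1 place the slope of $\mu_{\rm G}$ at $\beta=0$ between $1-2(L-1)/N$ and $1$. The slope of (2) is $1/(2L)$.

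## VI. NUMERICAL EXAMPLES AND CONCLUSIONS

The system simulated in [1] has $M=K=4$, $N=64$ and $L=5$. For full multiplexing gain, per-subcarrier RVQ uses $192\log P$ bits and time-domain quantization uses $20\log P$ bits. The optimum over all schemes is $19\log P$. More generally, when $N(M-1)\ge ML-1$, the scheme of [1] is exactly one feedback dimension from optimal.

At low feedback rates the picture is different. Take $M=2$, $L=64$ and $N=1024$. Theorem 3 with $q=8$ and $m=123$ gives multiplexing gain $1+1/64$ at $\beta<0.147$, whereas (2) needs $\beta=2$. This comparison concerns the limit $P\to\infty$, and we make no claim about moderate SNR.

The threshold for full multiplexing gain is now known exactly, but the function $\mu(\beta)$ below it is not. We have not proved the square-root upper bound for arbitrary codes, and the dependence on $M$ in (12) remains open.

## APPENDIX I

Let $\mathbf J_n$ be the complex Jacobian of $\boldsymbol\xi\mapsto\mathbf Z[n]$, and let $g(\mathcal S)$ be the maximal rank of the stacked matrix $(\mathbf J_n)_{n\in\mathcal S}$. We work on the dense open set where all $H_1[n]\ne0$ and all these ranks are maximal.

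We have $\mathbf J_n=\mathbf C_n\mathbf A_n$, where the kernel of $\mathbf C_n$ is spanned by $\mathbf A_n\boldsymbol\xi$. The kernel of the stacked matrix therefore consists of the vectors $\boldsymbol\eta$ with
$$\mathbf A_n\boldsymbol\eta=\lambda_n\mathbf A_n\boldsymbol\xi,\qquad n\in\mathcal S,\tag{13}$$
for some scalars $\lambda_n$. It contains $\mathbb C\boldsymbol\xi+\bigcap_{n\in\mathcal S}\ker\mathbf A_n$, so $g(\mathcal S)\le\rho(\mathcal S)-1$. Call $\mathcal S$ *tight* if equality holds. Equivalently, $\lambda_n$ is constant on $\mathcal S$ for every solution of (13). Since rank is subadditive, $g(\mathcal S)\le d(\mathcal S)$.

If $\mathcal S$ is not tight, choose a solution with nonconstant $\lambda_n$. The rank is locally constant, so this solution extends to a local holomorphic solution $\boldsymbol\eta(\boldsymbol\xi)$, with Jacobian $\boldsymbol\eta'$. Differentiating (13) and multiplying by $\mathbf C_n$ gives
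$$\mathbf J_n\boldsymbol\eta'=\lambda_n\mathbf J_n.$$
Left eigenspaces of $\boldsymbol\eta'$ for distinct eigenvalues are independent. Hence $g$ is additive over the level sets of $n\mapsto\lambda_n$. Repeating this splitting, we reach a partition into tight sets with $g(\mathcal S)=\sum_i(\rho(\mathcal S_i)-1)$. So $g(\mathcal S)=d(\mathcal S)$ and this partition is optimal. No tight subset is ever split, so its parts are the maximal tight subsets of $\mathcal S$.

Now choose $d(\mathcal S)$ entries with independent gradients. Complete them with coordinates of $\boldsymbol\xi$ to a rational map $\Psi$ whose Jacobian determinant is not identically zero. By Bézout's theorem, $\Psi$ is at most $C$-to-one on its regular points. Therefore
$$\mathsf h(\Psi(\boldsymbol\xi))\ge\mathsf h(\boldsymbol\xi)+\mathbb E\log|\det\Psi'|^2-\log C>-\infty,$$
because the log-modulus of a nonzero polynomial is integrable under a Gaussian law. For the same reason all entries of $\Psi$ have finite logarithmic moments, so their entropies are less than $+\infty$. The chosen entries thus have finite joint entropy.

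In the independent-tap model $\rho$ is invariant under cyclic shifts. So are $d(\cdot)$ and the partition of $\mathbb Z_N$ into maximal tight sets. That partition therefore consists of the cosets of a subgroup. On a coset of the subgroup of order $N'$, two Fourier columns are proportional if their delays agree modulo $N'$, and orthogonal otherwise. Hence $\rho=M|\mathcal L\bmod N'|$ on each coset, which proves (5).

In the $L$-tap model, Vandermonde determinants give $\rho(\mathcal S)=M\min\{|\mathcal S|,L\}$. A partition with a part of size at least $L$ costs at least $ML-1$. Any other partition costs at least $|\mathcal S|(M-1)$. The two trivial partitions give the reverse inequality in (6).

## APPENDIX II

Fix a group, and put $\rho=\rho(\mathcal S)\ge M$. Write $\boldsymbol\zeta=\lambda\widehat{\boldsymbol\zeta}+\mathbf e$, where $\widehat{\boldsymbol\zeta}$ is the chosen unit codeword and $\mathbf e\perp\widehat{\boldsymbol\zeta}$. For $b$-bit RVQ in $\mathbb C^\rho$, the mean squared sine of the error angle is at most $2^{-b/(\rho-1)}$ [2, Lemma 1]. Thus $\mathbb E|\mathbf e|^2\le\rho2^{-B/d}$, and unitary invariance gives
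$$\mathbb E[\mathbf e\mathbf e^{\mathsf H}\mid\widehat{\boldsymbol\zeta}]\preceq\tfrac{\rho}{\rho-1}2^{-B/d}\,\mathbf I.$$

The UTs use independent codebooks. The unit beam $\mathbf v_j[n]$ is chosen as a function of the codewords of the users $i\ne j$, with $(\mathbf A_n'\widehat{\boldsymbol\zeta}_i)^{\mathsf T}\mathbf v_j[n]=0$ for all of them. Each beam has power $P/M$. The interference power $\mathcal I$ at UT $k$ then satisfies
$$\mathbb E\,\mathcal I\le\tfrac{M-1}M\tfrac\rho{\rho-1}\sigma_{\max}^2P2^{-B/d}\le\sigma_{\max}^2P2^{-B/d}.$$
With Gaussian codebooks and Jensen's inequality, the rate on subcarrier $n$ is at least
$$\mathbb E\log\big(1+\tfrac PM|\mathbf H_k^{\mathsf T}[n]\mathbf v_k[n]|^2\big)-\log(1+\mathbb E\,\mathcal I).$$
Since $\mathbf v_k[n]$ is independent of $\mathbf H_k[n]$, (7) follows.

For the two simpler schemes, let $\zeta_i$ be the entry of largest modulus. If the BS uses the estimate $\boldsymbol\zeta/\zeta_i+\boldsymbol\epsilon$, each leakage coefficient has modulus at most $\sigma_{\max}|\boldsymbol\zeta|\min\{1,|\boldsymbol\epsilon|\}$. Sending $i$ and quantizing the other $\rho-1$ ratios with step $P^{-1/2}$ takes $(\rho-1)\log P+O(1)$ bits and gives $\mathbb E\,\mathcal I=O(1)$.

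For analog feedback, add $3i$ to the first of these ratios and send all of them with gain $\sqrt P/(3\rho+1)$. Let $\mathbf w$ be the noise after this gain is removed. The index is read correctly when $|\mathbf w|<1/2$, so $\min\{1,|\boldsymbol\epsilon|\}\le2|\mathbf w|$ always. Again $\mathbb E\,\mathcal I=O(1)$.

## APPENDIX III

Fix $k$ and $m$, and let $\Lambda_t=(W_k,\Omega_t,F_t)$. Since $\Theta_t$ is independent of the messages and the past, $X_t$ and $\Theta_t$ are conditionally independent given $\Lambda_t$. Moreover, the conditional law of $\Theta_t$ depends only on $(\Omega_t,F_t)$.

Given $(\Omega_t,F_t)$, draw $m+1$ independent copies from the conditional law of $\boldsymbol\xi_{k,t}$, independently of everything else. Their channels $\mathbf H^{(0)},\dots,\mathbf H^{(m)}$ each have the original Gaussian marginal law. Let $Y'$ be their outputs for the input $X_t$, with fresh noise. Let $\delta_{i,n}$ be the distance from $\mathbf H^{(i)}[n]$ to the span of $\mathbf H^{(0)}[n],\dots,\mathbf H^{(i-1)}[n]$. Put
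$$D_{n,t}=\sum_{i=1}^m\mathbb E\log(1+P\delta_{i,n}^2),$$
and let $\bar D$ be its average over $n$ and $t$.

*Step 1: high rates force $\bar D\le\Gamma_k+O(1)$.* Let $Y_{k,t}$ be the output block of UT $k$, let $Y_t$ collect all $K$ output blocks, and put $I_t=I(X_t;Y_{k,t}\mid\Lambda_t,\Theta_t)$. Fano's inequality gives
$$TNR_k-o(T)\le\sum_t\big[\mathsf h(Y_{k,t}|\Theta_t)-\mathsf h(Y_{k,t}|\Lambda_t,\Theta_t)\big]\le TN\log P-\sum_tI_t+O(T).\tag{14}$$
The last step uses the Gaussian entropy bound, $\log(1+ab)\le\log(1+a)+\log(1+b)$, and Jensen's inequality. The other messages are decodable from $\Omega_{T+1}$, so
$$TN(R_\Sigma-R_k)-o(T)\le\sum_tI(X_t;Y_t\mid\Lambda_t,\Theta_t).\tag{15}$$

Let $V$ consist of $\Lambda_t$, $\Theta_t$ and the copies. The virtual outputs are independent given $(X_t,V)$, and each carries information $I_t$ about $X_t$ given $V$. Hence
$$I(X_t;Y_t|\Lambda_t,\Theta_t)=I(X_t;Y_t|V)\le(m+1)I_t+I(X_t;Y_t\mid Y',V).\tag{16}$$

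We bound the last term one subcarrier at a time. Let $\mathbf G$ have rows $\mathbf H^{(i)\mathsf T}[n]$, and put $p=P+\mathbb E[|\mathbf x[n]|^2\mid\Lambda_t]$. Given $V$, the second-moment matrix of $\mathbf x[n]$ is at most $p\mathbf I$. The linear MMSE estimator designed for $p\mathbf I$ therefore recovers $\mathbf x[n]$ from $Y'$ with error second moment at most $\mathbf E=p(\mathbf I+p\mathbf G^{\mathsf H}\mathbf G)^{-1}$. By the Gaussian entropy bound, subcarrier $n$ contributes at most $\mathbb E\log\det(\mathbf I+\mathbf E)+O(1)$. Now
$$\det(\mathbf I+\mathbf E)\le\frac{(1+p)^M(1+\|\mathbf G\|^2)^M}{\det(\mathbf I+P\mathbf G\mathbf G^{\mathsf H})},\qquad\det(\mathbf I+P\mathbf G\mathbf G^{\mathsf H})\ge\prod_{i=0}^m(1+P\delta_{i,n}^2).$$
The second inequality holds because each principal minor of $\mathbf G\mathbf G^{\mathsf H}$ is at least the product of the corresponding $\delta_{i,n}^2$. Since $\delta_{0,n}=|\mathbf H^{(0)}[n]|$, the factor $i=0$ has mean logarithm at least $\log P-O(1)$. The average of $\mathbb Ep$ is at most $2P$. Thus the last term of (16), averaged over $t$ and divided by $N$, is at most $(M-1)\log P-\bar D+O(1)$.

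Combining (14)–(16) for large $T$,
$$R_\Sigma-R_k\le(m+1)(\log P-R_k)+(M-1)\log P-\bar D+O(1),$$
which is the claim.

*Step 2: small volume forces small entropy.* Let $[\cdot]$ denote entrywise rounding to $P^{-1/2}(\mathbb Z+\mathrm j\mathbb Z)$, and put $\phi(D)=D+m\log(1+D)$. We show that any $m$ entries of $[\mathbf Z[n]]$ have conditional entropy at most $\phi(D_{n,t})+O(1)$ given $(\Omega_t,F_t)$.

First, a complex variable $\varepsilon$ with $\mathbb E\log(1+P|\varepsilon|^2)=D$ satisfies
$$\mathcal H([\varepsilon])\le D+\log(1+D)+O(1).\tag{17}$$
To see this, apply Gibbs' inequality with the distribution proportional to $(1+|v|^2)^{-1-\eta}$ on $\mathbb Z+\mathrm j\mathbb Z$. Its normalizing sum is $O(1/\eta)$, and we take $\eta=1/(1+D)$.

Now fix the value of $(\Omega_t,F_t)$ and omit $n$. The directions $\mathbf Z^{(0)},\dots,\mathbf Z^{(m)}$ of the copies are then i.i.d. Let $e_i$ be the largest entropy of $i$ rounded entries, attained on an index set $\mathcal A$, with $e_0=0$.

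The $i$ points $\mathbf Z^{(0)}_{\mathcal A},\dots,\mathbf Z^{(i-1)}_{\mathcal A}$ lie on an affine hyperplane $\{\mathbf v:\mathbf a^{\mathsf T}(\mathbf v-\mathbf Z_{\mathcal A}^{(0)})=0\}$ of $\mathbb C^i$. Choose $\mathbf a$ as a function of these points, scaled so that an entry $a_j$ of largest modulus equals 1. Put $\varepsilon_i=\mathbf a^{\mathsf T}(\mathbf Z^{(i)}_{\mathcal A}-\mathbf Z^{(0)}_{\mathcal A})$. Given the earlier points, $[\varepsilon_i]$ and $[\mathbf Z^{(i)}_{\mathcal A\setminus\{j\}}]$ leave $O(1)$ possibilities for $[Z_j^{(i)}]$. As $\mathbf Z^{(i)}$ is independent of those points,
$$e_i\le e_{i-1}+\mathcal H([\varepsilon_i])+O(1).\tag{18}$$

The quantity $H_1^{(i)}\varepsilon_i$ is the value at $\mathbf H^{(i)}$ of a linear form that vanishes on $\mathbf H^{(0)},\dots,\mathbf H^{(i-1)}$. This form has norm at most $\sqrt M|\mathbf H^{(0)}|/|H_1^{(0)}|$, so
$$|\varepsilon_i|\le\frac{\sqrt M\,|\mathbf H^{(0)}|}{|H_1^{(0)}||H_1^{(i)}|}\,\delta_{i,n}.$$
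The Gaussian marginals give, unconditionally,
$$\mathbb E\log(1+P|\varepsilon_i|^2)\le\mathbb E\log(1+P\delta_{i,n}^2)+O(1).$$
Sum (18) over $i$ and average over $(\Omega_t,F_t)$. Removing the conditioning from $\mathcal H([\varepsilon_i])$ and applying (17) proves the claim.

*Step 3: counting.* Let $\mathbf Z_*$ consist of $d$ entries with finite joint differential entropy. Then $\mathcal H([\mathbf Z_*])\ge\mathsf h(\mathbf Z_*)+d\log P$, and $\mathbf Z_*$ is independent of $\Omega_t$. Hence
$$I(\boldsymbol\xi_{k,t};F_t|\Omega_t)\ge d\log P-\mathcal H([\mathbf Z_*]\mid\Omega_t,F_t)-O(1).$$
We take $\mathbf Z_*$ from Lemma 1 and apply Step 2 as follows.

- In case (a), apply it once on each subcarrier.
- In case (b), apply it to each of the $d$ entries separately.
- In case (c), (6) lets us choose $\mathbf Z_*$ on $J$ subcarriers. Apply it once on each of them.

In cases (b) and (c) the channel law is shift invariant, so we may average over the $N$ cyclic shifts of $\mathbf Z_*$. In all three cases,
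$$I(\boldsymbol\xi_{k,t};F_t|\Omega_t)\ge d\log P-\frac JN\sum_n\phi(D_{n,t})-O(1).$$
Since $\phi$ is increasing and concave, (3) and Step 1 give (8).

## APPENDIX IV

*Feedback.* We use two antennas and write time-domain blocks as polynomials modulo $z^N-1$. A UT receives $a_1x_1+a_2x_2$ plus noise. In each block only one UT reports.

Let $a_2/a_1=\sum_if_iz^i$ and $\epsilon=P^{-1/(2m)}$. For $i<q$, the reporting UT quantizes the real and imaginary parts of $f_i$ on $[-\log P,\log P]$ with step $\epsilon^{q-i}$. This gives a polynomial $p(z)$ of degree less than $q$, and costs $\frac{q(q+1)}{2m}\log P+O(\log\log P)$ bits.

Fix a channel realization and let $P\to\infty$. Implied constants may now depend on the realization. Almost surely, the quantizer eventually does not overload, and $p$ converges. The coefficients of $a_2-pa_1$ satisfy
$$t_l=O(\min\{1,\epsilon^{q-l}\}).\tag{19}$$

*One burst.* Put $c=q+m-1$. Encode $w=2L-2+c$ symbols as polynomials $u,v$ with $\deg u<L-1+c$ and $\deg v<L-1$, and send
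$$x_1=-(pu\bmod z^c)+z^cv,\qquad x_2=u.$$
Every output has degree less than $w$.

At the reporting UT, the output modulo $z^c$ is $(a_2-pa_1)u$. It is given by the $c\times c$ lower triangular matrix $\mathbf T=(t_{i-j})$. In a minor of order $\ell$, the row indices exceed the column indices by at most $\ell(c-\ell)$ in total. By (19), the minor is $O(1)$ and also
$$O\big(\epsilon^{q\ell-\ell(c-\ell)}\big)=O\big(\epsilon^{\ell(\ell-m+1)}\big).$$
For $\ell\ge m$ its squared modulus is therefore $O(P^{-(\ell-m+1)})$. The Cauchy-Binet formula gives
$$\det(\mathbf I+P\mathbf T\mathbf T^{\mathsf H})=\sum_\ell P^\ell\sum|\text{minor of order }\ell|^2=O(P^{m-1})=O(P^{c-q}).$$
The other $w-c$ output samples carry at most $\log P+O(1)$ bits each. So Gaussian symbols of power $O(P)$ convey at most $(w-q)\log P+O(1)$ bits to this UT.

At another UT, the map from $(u,v)$ to the output is a $w\times w$ matrix. For every $p$, its determinant is a nonzero polynomial in that UT's channel. Indeed, for the channel $(z^{L-1},1)$ the output is
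$$u-z^{L-1}(pu\bmod z^c)+z^{L-1+c}v,$$
which is a unit triangular map. The two UTs have independent channels, so the determinant almost surely has a nonzero limit.

*One block.* Place $\kappa=\lfloor N/w\rfloor$ bursts in consecutive windows of length $w$. In the remaining $N-\kappa w$ positions, send symbols directly on antenna 2. Scale the resulting precoder to power $P/2$. We obtain a stream of $N$ symbols which conveys at most $(N-\kappa q)\log P+O(1)$ bits to the reporting UT. The same test channel shows that it conveys $N\log P-O(1)$ bits to the other UT.

*Two blocks.* We combine two blocks as in the alternating-CSIT scheme of [13]. In the first, UT 1 reports and the stream is intended for UT 2. In the second, the roles are exchanged. In both blocks the BS adds the same vector $\mathbf s_0\in\mathbb C^N$ of a common Gaussian codeword on antenna 1, with power $P/2$.

Each UT decodes the common codeword from the blocks in which it reports, treating the other stream as noise. The total received signal there has $N$ full dimensions, so the mutual information is at least $\kappa q\log P-O(1)$. The UT then subtracts $\mathbf s_0$ from the other block and decodes its own stream.

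These mutual informations are nonnegative, so Fatou's lemma transfers their pre-log lower bounds to the ergodic rates. The multiplexing gain is at least $(2N+\kappa q)/(2N)$. Rotating the roles among the $M$ users divides the feedback equally and proves Theorem 3.

*Lower bound in (12).* Put $b=M\beta$. For $m=L+3$ and $1\le q\le L$, we have $w\le4L\le N$. The total feedback pre-log is at most $q^2/L$, and the gain above 1 is at least $q/(4w)\ge q/(16L)$.

- If $b<1/L$, use $q=1$ for a fraction $bL$ of the time and a single user otherwise. The gain above 1 is at least $b/16$.
- If $1/L\le b\le4L$, use $q=\min\{L,\lfloor\sqrt{bL}\rfloor\}\ge\frac12\sqrt{bL}$. The gain above 1 is at least $\frac1{32}\sqrt{b/L}$.
- If $b>4L$, apply Theorem 1 to $j=\min\{M,\lfloor\sqrt{b/L}\rfloor\}$ antennas and $j$ rotating users. The total feedback pre-log is at most $j^2L\le b$, and $j-1\ge\min\{M-1,\frac13\sqrt{b/L}\}$.

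## APPENDIX V

We use Berndtsson's complex Prékopa theorem [14] in the following form. *If $\varphi(\tau,\boldsymbol\omega)$ is plurisubharmonic on $\mathbb C\times\mathbb C^n$ and $\varphi(\tau,e^{\mathrm j\alpha}\boldsymbol\omega)=\varphi(\tau,\boldsymbol\omega)$ for all real $\alpha$, then $-\ln\int e^{-\varphi(\tau,\boldsymbol\omega)}d\boldsymbol\omega$ is subharmonic in $\tau$.*

Identify a channel with its vector polynomial $h(z)=\sum_{l<L}h[l]z^l$. Let $|h|$ be the norm of its coefficients and $\mathbf G_h$ its $N\times MN$ channel matrix. Write $\mathbf h$ for the random channel. For $\mathbf Q\succeq0$, define
$$u(h)=\log\det(\mathbf I+\mathbf G_h\mathbf Q\mathbf G_h^{\mathsf H}),\qquad s_\ell=\max\{u(h):\deg h<\ell,\ |h|\le1\}.$$
By Cauchy-Binet, the determinant is a sum of squared moduli of polynomials in $h$, so $u$ is plurisubharmonic. If a scalar polynomial $g$ has values $g_n$ on the subcarriers, expansion in principal minors gives
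$$\sum_n\log\min\{1,|g_n|^2\}\le u(gh)-u(h)\le\sum_n\log^+|g_n|^2.\tag{20}$$
In particular, $u$ is phase invariant and $u(h)\le s_L+N\log^+|h|^2$.

*Lemma 2:* Suppose either that $0<\gamma<1/N$ and $\theta=0$, or that $\gamma=L/(\nu N)$ and $\theta=1/\nu$ for an integer $\nu\ge2$. There is a constant $C$, independent of $\mathbf Q$, such that for every channel $h$,
$$u(h)\le\mathbb E\,u(\mathbf h)+N\log^+|h|^2+C,\tag{21}$$
$$-\tfrac1\gamma\log\mathbb E\,2^{-\gamma u(\mathbf h)}\ge u(h)-\theta s_L-N\log^+|h|^2-C.\tag{22}$$

*Proof:* Let $h_0$ attain $s_L$, and put $v(h)=s_L+N\log^+|h|^2-u(h)\ge0$. The sub-mean inequality gives $\mathbb Eu(h_0+\sqrt2\mathbf h)\ge s_L$, so $\mathbb Ev(h_0+\sqrt2\mathbf h)=O(1)$. The density of $\mathbf h$ is at most a constant times that of $h_0+\sqrt2\mathbf h$, uniformly in $|h_0|\le1$. Hence $\mathbb Ev(\mathbf h)=O(1)$, which gives $s_L\le\mathbb Eu(\mathbf h)+O(1)$ and proves (21).

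For (22), put $e=0$ in the first case and $e=\lfloor L/\nu\rfloor$ in the second. Then $e<L$ and $\gamma<(e+1)/N$. It suffices to prove
$$\mathbb E\,2^{-\gamma u(\mathbf h)}\le C\,2^{-\gamma s_{L-e}},\qquad s_{L-e}\ge(1-\theta)s_L-C.\tag{23}$$

Let $h_1$ attain $s_{L-e}$. Let $g$ have $e+1$ i.i.d. circular Gaussian coefficients of variance $\min_l\sigma_l^2/L$. The covariance of $gh_1$ is at most that of $\mathbf h$. So $\mathbf h$ has the law of $gh_1+\mathbf w$, with $\mathbf w$ an independent circular Gaussian vector.

Write $(g,\mathbf w)$ as a linear function of a standard Gaussian vector $\boldsymbol\omega$. Berndtsson's theorem applies to $\varphi=(\gamma\ln2)\,u(gh_1+\tau\mathbf w)+|\boldsymbol\omega|^2$. The resulting subharmonic function depends only on $|\tau|$, so its value at 1 is at least its value at 0. With (20), this gives
$$\mathbb E\,2^{-\gamma u(\mathbf h)}\le\mathbb E\,2^{-\gamma u(gh_1)}\le2^{-\gamma s_{L-e}}\,\mathbb E\prod_n\max\{1,|g_n|^{-2\gamma}\}.$$
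Apply Hölder's inequality over the $N$ cyclic windows of $e+1$ consecutive subcarriers. By shift invariance, the last expectation is at most
$$\mathbb E\prod_{n=0}^{e}\max\{1,|g_n|^{-2\gamma N/(e+1)}\}.$$
This is finite, since $(g_0,\dots,g_e)$ is a nondegenerate Gaussian vector and $\gamma N/(e+1)<1$. The first part of (23) follows.

The second part is trivial if $e=0$. Otherwise, fix $\nu$ disjoint sets $\mathcal Z_0,\dots,\mathcal Z_{\nu-1}$ of $e$ points in $\mathbb C$, and let $\zeta$ be a primitive $\nu$-th root of unity. As $\nu e\le L$, Lagrange interpolation gives $\tilde h$ of degree less than $L$ with $\tilde h=-\zeta^{-i}h_0$ on $\mathcal Z_i$. Then $h_0+\zeta^i\tilde h$ is divisible by $\prod_{a\in\mathcal Z_i}(z-a)$. The quotient has degree less than $L-e$ and bounded norm, being a fixed linear function of $h_0$. By (20),
$$u(h_0+\zeta^i\tilde h)\le s_{L-e}+O(1).$$

Consider the auxiliary channel
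$$\mathbf y_i=\mathbf G_{h_0}\mathbf x_i+\mathbf G_{\tilde h}\mathbf x_{i-1}+\mathbf z_i,\qquad i\in\mathbb Z_\nu,$$
with independent inputs $\mathbf x_i\sim\mathcal{CN}(\mathbf0,\mathbf Q)$ and unit noise. A DFT in $i$ and the chain rule give
$$\sum_{i}u(h_0+\zeta^i\tilde h)=I(\mathbf x;\mathbf y)\ge\sum_{i=1}^{\nu-1}I(\mathbf x_i;\mathbf y_i\mid\mathbf x_0,\dots,\mathbf x_{i-1})=(\nu-1)s_L.$$
This proves the second part of (23). ∎

*Extension to $T$ blocks.* For an input covariance $\mathbf Q$ on $T$ blocks, let $U(h;\mathbf Q)$ be the corresponding log-determinant, where $h=(h_1,\dots,h_T)$. Let $\Phi(\mathbf Q)$ be its mean over independent fresh channels, and let $p_t$ be the trace of the $t$-th diagonal block of $\mathbf Q$.

As a function of $h_t$, $U$ is a constant plus a function $u$ as above. The covariance in $u$ is that of the $t$-th input given the outputs of the other blocks, so $s_L\le N\log(1+Lp_t)$. Applying (21) to one block at a time gives
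$$U(h;\mathbf Q)\le\Phi(\mathbf Q)+N\sum_t\log^+|h_t|^2+O(T).\tag{24}$$
Applying (22) to one block at a time, and then averaging its right side over $h$, gives
$$-\tfrac1\gamma\log\mathbb E\,2^{-\gamma U(\mathbf h;\mathbf Q)}\ge\Phi(\mathbf Q)-\theta N\sum_t\log(1+Lp_t)-O(T).\tag{25}$$

Now let $\mathbf Q$ depend on $F$ and satisfy the power constraint, and let $\mathbf h_k$ be the channels of UT $k$. The Donsker-Varadhan inequality states that $\mathbb E_{\pi'}[f]+D(\pi'\|\pi)\ge-\log\mathbb E_\pi2^{-f}$. Use it with $f=\gamma U$, with $\pi$ the prior law of $\mathbf h_k$ and $\pi'$ its law given $F$. The mean divergence is $I(\mathbf h_k;F)\le TB_k$. With (24) and (25), we obtain
$$\mathbb E\Phi(\mathbf Q)-\frac{TB_k}\gamma-\theta TN\log P-O(T)\le\mathbb EU(\mathbf h_k;\mathbf Q)\le\mathbb E\Phi(\mathbf Q)+O(T).\tag{26}$$

*Upper bound in (12).* Let $\mathbf Q_k$ be the covariance, given $F$, of the streams outside $\mathcal D_1\cup\dots\cup\mathcal D_k$. Then $\mathbf Q_M=\mathbf0$. Apply (11) to $\mathcal A=\mathcal D_k\setminus\bigcup_{i<k}\mathcal D_i$. Conditioning on further independent streams can only increase this information, so
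$$TNR_\Sigma\le\sum_{k=1}^M\mathbb E\big[U(\mathbf h_k;\mathbf Q_{k-1})-U(\mathbf h_k;\mathbf Q_k)\big].$$
By (26) the sum telescopes, with the lower bound needed only for $k<M$. Since $\mathbb E\Phi(\mathbf Q_0)\le TN\log P+O(T)$,
$$\mu_{\rm G}(\beta)\le1+(M-1)\Big(\frac\beta{\gamma N}+\theta\Big).$$
Letting $\gamma\uparrow1/N$ with $\theta=0$ gives the term $\beta$ in (12). For $0<\beta<L$, the choice $\nu=\lceil\sqrt{L/\beta}\,\rceil$ gives $\nu\beta/L+1/\nu\le3\sqrt{\beta/L}$. The trivial bound $\mu_{\rm G}\le M$ covers the rest.

## REFERENCES

[1] H. Shirani-Mehr and G. Caire, "Channel state feedback schemes for multiuser MIMO-OFDM downlink," arXiv:0804.0611, 2008.

[2] N. Jindal, "MIMO broadcast channels with finite-rate feedback," *IEEE Trans. Inf. Theory*, vol. 52, no. 11, 2006.

[3] J. Thukral and H. Bölcskei, "Interference alignment with limited feedback," in *Proc. IEEE ISIT*, 2009.

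[4] R. T. Krishnamachari and M. K. Varanasi, "Interference alignment under limited feedback for MIMO interference channels," arXiv:0911.5509.

[5] M. Barzegar Khalilsarai, Y. Song, T. Yang, and G. Caire, "Channel state acquisition in FDD massive MIMO: Rate-distortion bound and effectiveness of 'analog' feedback," arXiv:2202.01515. See also arXiv:2207.10591.

[6] J. Chen, S. Yang, and P. Elia, "On the fundamental feedback-vs-performance tradeoff over the MISO-BC with imperfect and delayed CSIT," arXiv:1302.0806.

[7] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, vol. 62, no. 10, 2016.

[8] H. Joudeh and B. Clerckx, "On the separability of parallel MISO broadcast channels under partial CSIT: A degrees of freedom region perspective," arXiv:1905.01283.

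[9] L. Lovász, "Flats in matroids and geometric graphs," in *Combinatorial Surveys*, Academic Press, 1977.

[10] O. E. Raz and A. Wigderson, "Subspace arrangements, graph rigidity and derandomization through submodular optimization," arXiv:1901.09423.

[11] H. Weingarten, S. Shamai, and G. Kramer, "On the compound MIMO broadcast channel," in *Proc. ITA Workshop*, 2007.

[12] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, vol. 58, no. 7, 2012.

[13] R. Tandon, S. A. Jafar, S. Shamai, and H. V. Poor, "On the synergistic benefits of alternating CSIT for the MISO broadcast channel," *IEEE Trans. Inf. Theory*, vol. 59, no. 7, 2013.

[14] B. Berndtsson, "Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions," *Math. Ann.*, vol. 312, pp. 785–792, 1998.
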